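\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gaussian quadrature on algebraic curves]{Gaussian quadrature and the truncated moment problem on algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

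\begin{abstract}
Gauss's quadrature rule represents $N$ moments of a measure on an interval by $\lceil N/2\rceil$ atoms. We prove that the same count holds on every irreducible real algebraic curve, whatever its genus and its singularities away from the support. Precisely, for almost every smooth positive measure on an arc or an oval of the curve and for all large $m$, the minimal representing measure of the moments of degree at most $m$ has exactly $\lceil N_m/2\rceil$ atoms, where $N_m$ is the number of independent moments. For every measure in the Szeg\H o class the same holds, with probability tending to one, after an arbitrarily small random perturbation. On a plane curve of degree $e$ this is about $e^2/4$ atoms below the known bounds. If the support consists of $r$ ovals, then $(N_m+r)/2$ atoms suffice. This bound is attained on every smooth compact curve with the maximal number of ovals.
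\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a positive measure on a compact subset $K$ of an irreducible real algebraic curve $C\subset\RR^s$ of degree $e$, and let $\beta^{(m)}$ be the sequence of its moments of degree at most $m$. A \textbf{$K$--representing measure ($K$--rm)} for $\beta^{(m)}$ is a positive measure on $K$ with these moments. A finitely atomic $K$--rm is the same thing as a positive quadrature rule of degree $m$ for $\mu$. We write $n_m(\mu)$ for the least number of atoms in a $K$--rm. Let $V_m$ be the space of polynomial functions of degree at most $m$ on $C$, and put $N_m=\dim V_m$.

Each atom carries two parameters, so in general $n_m(\mu)\geq\lceil N_m/2\rceil$. On a line this \textbf{Gaussian count} is attained. The classical proofs use orthogonal polynomials or the Chebyshev property of $V_m$, and they do not carry over to a general curve.

The known upper bounds on curves count zeros of polynomials, and they are of size $me/2$. Riener and Schweighofer \cite{RS18} showed that $ke$ atoms suffice in degree $2k-1$ on plane curves. Zalar \cite{Zal23} obtained $ke$ atoms in degree $2k$ on the curves $y=q(x)$ and $yx^\ell=1$ with $e\geq3$. Riener and Teixeira Turatti \cite{RT25} obtained $me/2+1$ atoms in odd degree on smooth compact plane curves, and similar bounds on rational curves; see also \cite{BKM26}. Bounds valid for \emph{all} measures cannot be much smaller. On a smooth compact curve the worst case in large degree $2k$ is $ke$ or $ke+1$ by di Dio and Kummer \cite[Theorem 4.8]{dDK21}, and Baldi, Blekherman and Sinn \cite{BBS24} determined it for elliptic normal curves. For a plane curve, on the other hand,
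\begin{equation}\label{plane}
N_m=me+1-\binom{e-1}{2}\qquad(m\geq e-2).
\end{equation}
So there is a gap of about $e^2/4$ between these bounds and the Gaussian count, and they do not tell us how many atoms a given measure needs.

We show that for typical measures the gap disappears. Our first main result is that $n_m(\mu)=\lceil N_m/2\rceil$ for all large $m$ and almost every smooth $\mu$, as soon as $K$ is an arc or an oval of nonsingular points. Our second main result is that for disconnected $K$ the excess over the Gaussian count is bounded in terms of the number of components alone. It is at most one half of an atom per oval. Our third main result is that this excess really occurs on curves with the maximal number of ovals. Thus the genus governs the excess in the worst case, while the topology of the support bounds it in the typical case.

The proof builds on several classical ideas. The nodes are the boundary points where an analytic function equals $1$, as in Szeg\H o quadrature \cite{JNT89} and for Clark measures \cite{Cla72}. Multivalued functions enter as in Widom's theory \cite{Wid69}; for Pad\'e approximation in higher genus see Bertola \cite{Ber21}. The saving of half the genus is the phenomenon behind Gabard's bound for the degree of Ahlfors maps \cite{Gab06}. Borsuk's theorem was applied to Blaschke products by Fisher and Micchelli \cite{FM80}. Our Proposition \ref{inner} combines these last two ideas. The remaining difficulty is that solutions found by topology need not survive a perturbation. We overcome it with definable choice.

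\subsection{Reader's guide}
Section \ref{prelim} fixes the setting and collects the tools. Section \ref{main} contains the results for connected and for general supports (Theorems \ref{connected} and \ref{general}), their form on plane curves (Corollary \ref{cor}) and the proofs. Section \ref{sharp} shows that the bound for ovals is sharp (Theorem \ref{Mcurve}).

\section{Preliminaries}\label{prelim}

\subsection{Curves and measures}
Throughout, $C$ is the real locus of an irreducible complex affine curve defined over $\RR$. The set $K\subset C$ consists of nonsingular points of this complex curve. It is the disjoint union of $a$ closed arcs and $o$ ovals, denoted $K_0,\dots,K_{r-1}$, where $r=a+o\geq1$. If $a\geq 1$, we take $K_0$ to be an arc.

Let $\lambda_0$ be arc length on each oval, and $dt/\sqrt{t(L-t)}$ on an arc parametrized by arc length $t\in[0,L]$. A finite positive measure on $K$ is in the \textbf{Szeg\H o class} if the density $w$ of its absolutely continuous part with respect to $\lambda_0$ satisfies $\int\log w\,d\lambda_0>-\infty$. Its singular part is arbitrary. Arc length and all Jacobi weights are examples. We call the measure \textbf{smooth} if it equals $w\lambda_0$ with $w$ positive and of class $C^2$.

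Let $X$ be the normalization of the projective closure $\overline C$. Let $g$ be its genus, $\sigma$ its complex conjugation and $H$ the divisor at infinity, of degree $e$. For a $\sigma$--invariant divisor $D$, let $L(D)$ be the space of real rational functions $f$ with $\dv f\geq-D$. For large $m$ the complexification of $V_m$ is $H^0(\overline C,\mathcal O(m))$. Hence
\begin{equation}\label{sandwich}
L(mH-\fc_0)\subseteq V_m\subseteq L(mH),
\end{equation}
where the conductor divisor $\fc_0$ is disjoint from $K$.

\subsection{Almost every measure}
Fix any $\kappa>0$, however small. Let $\theta_\gamma$, $\gamma\in\ZZ_+^s$, be independent and uniformly distributed in $[-1,1]$, and put
$$\phi(x)=\kappa\sum_\gamma\theta_\gamma\frac{x^\gamma}{\gamma!},\qquad \mu_\phi=e^\phi\mu .$$
The functions $\phi$ form a compact subset of $C^2(K)$. A property holds for \textbf{almost every} smooth measure if, for \emph{every} smooth $\mu$, it holds for $\mu_\phi$ with probability one. This is prevalence in the sense of \cite{HSY92}.

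\subsection{The cut surface}
Cut $X$ along $K$, using a square root as the coordinate at each endpoint of an arc. We get a compact bordered Riemann surface $\overline S=S\cup\Gamma$, where $S=X\setminus K$ and $\Gamma$ consists of $2o+a$ analytic circles. Its Euler characteristic is $2-2g-a$. Either $S$ is connected, or $a=0$ and $S$ has two components exchanged by $\sigma$.

We have $K=\Gamma/\sigma$. Through this quotient map we identify functions and measures on $K$ with $\sigma$--invariant ones on $\Gamma$. Real $1$--forms on $\Gamma$ are regarded as measures via the boundary orientation. A function $f$ is \textbf{symmetric} if $f\circ\sigma=\bar f$, and a differential $\Psi$ is symmetric if $\sigma^*\Psi=-\overline\Psi$.

Let $G_p\geq 0$ be the Green function of $S$ with pole $p$. It is $0$ on a component not containing $p$, and $G_p=0$ for $p\in\Gamma$. For a divisor $D=\sum d_pp$ put $G_D=\sum d_pG_p$. The differential $\lambda=2i\,\partial G_H$ is symmetric and meromorphic on $\overline S$. It satisfies $\dv\lambda\geq-H$ and is positive along $\Gamma$. Hence $\lambda/\lambda_0$ is a positive analytic function on $K$, and by the Poincar\'e--Hopf theorem
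\begin{equation}\label{deglambda}
\deg\dv\lambda=2g-2+a .
\end{equation}

\begin{lemma}\label{cauchy}
Let $D$ be a $\sigma$--invariant divisor on $S$ and $\tau$ a real measure on $K$ annihilating $L(D)$. There is a symmetric meromorphic differential $\Psi$ on $S$ with $\dv\Psi\geq D$, which near $\Gamma$ is a Cauchy transform of $\tau$ plus a holomorphic term, and whose real part has boundary values $\tau$. For real rational $f$ without poles on $K$ we have $\int f\,d\tau=2\pi i\sum_S\Res f\Psi$.
\end{lemma}

\begin{proof}
By Serre duality, the current $\tau$ on $X$ is $\bar\partial$ of a section of $\omega_X(-D)$. Multiply this section by a suitable constant and symmetrize it. The boundary values are given by Plemelj's formula, and the last assertion is Stokes' theorem.
\end{proof}

\subsection{Twisted functions}\label{twisted}
It suffices to treat even and odd $m$ separately, so we fix the parity of $m$. Choose a $\sigma$--invariant divisor $\fc\geq\fc_0+H$ on $S$ such that all coefficients of $mH-\fc-\dv\lambda$ are even. Put
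$$\fd=2\fc+\dv\lambda\geq\fc,\qquad \cQ_m=L(mH-\fd).$$
The image in the affine curve of the finite points of $\fd$ is a finite set disjoint from $K$. Let $q_0$ be a high power of the sum of squares of real generators of its ideal. Then $q_0>0$ on $K$, and for some constant $m_1$
\begin{equation}\label{q0}
q_0V_{m-m_1}\subseteq\cQ_m .
\end{equation}
Let $\cJ$ be the real algebra of symmetric holomorphic jets along $\fc$, i.e., germs modulo those vanishing on $\fc$. We write $[f]\in\cJ$ for the jet of $f$.

Choose a space $\ft$ of smooth closed real $1$--forms $\alpha$ on $\overline S$ with $\sigma^*\alpha=-\alpha$, vanishing near $\fc$, which maps isomorphically onto the anti-invariant part of $H^1(S,\RR)$. We arrange that the forms in the subspace $\hat\ft$ with zero boundary periods also vanish near $\Gamma$. Conjugate boundary circles have equal periods, and the boundary periods sum to zero. So $\dim\ft/\hat\ft\leq r-1$.

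A \textbf{twisted function} with \textbf{twist} $\alpha\in\ft$ is a symmetric function which locally equals $e^{i\theta}h$, with $d\theta=\alpha$ and $h$ meromorphic. Twists add under multiplication, and twist $0$ means meromorphic. A twisted function is \textbf{inner} if it has no poles, is continuous on $\overline S$ and has modulus $1$ on $\Gamma$. The forms with periods in $2\pi\ZZ$ make up a full lattice in $\ft$, and likewise in $\hat\ft$. Each of them is the twist of a function of constant modulus $1$. We need two further constructions.

\emph{Outer functions.} Let $u\in L^1(K,\lambda)$ be real, with harmonic extension $\hat u$ to $S$. There is a unique $\alpha_u\in\ft$ such that $*d\hat u+\alpha_u=d\tilde u$ is exact. Normalize $\tilde u$ by $\tilde u\circ\sigma=-\tilde u$ and, if $S$ is disconnected, by its vanishing at a fixed point. Then $O_u=e^{\hat u+i\tilde u}$ has twist $\alpha_u$. The map $u\mapsto\tilde u|_\Gamma$ is bounded on $L^2$, being locally a Hilbert transform plus a smoothing operator. The linear map
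$$\Pi u=\big(\alpha_u,[\hat u+i\tilde u]\big)\in\ft\times\cJ$$
is bounded on $L^1$. We denote its image by $\fg$.

\emph{Blaschke factors.} For $p\in\overline S$, the periods of $*d(G_p+G_{\sigma p})$ are well defined modulo $2\pi$ and depend continuously on $p$. Lifting them to $\ft$ gives an inner function $b_p$ with $\log|b_p|=-G_p-G_{\sigma p}$. Along any path of points $p$ we can choose $b_p$ and its twist continuously, in the topology of locally uniform convergence on $S$. Multiplying factors $b_p^{\pm1}$ we obtain a twisted function $B_m$ with
\begin{equation}\label{Bm}
\dv B_m=mH-\fc-\dv\lambda,\qquad |B_m|=1\ \text{on }\Gamma .
\end{equation}
Using the lattice, we arrange that its twist $\alpha_m$ is bounded independently of $m$.

\subsection{Two tools}

\begin{lemma}\label{borsuk}
Let $\psi:\RR^k\times S^l\to\RR^k$ and $f:\RR^k\times S^l\to\RR^l$ be continuous. Suppose that $\psi$ is bounded and even in the second variable, and that $f$ is odd in it. Then $y=\psi(y,v)$ and $f(y,v)=0$ for some $(y,v)$.
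\end{lemma}

\begin{proof}
The pair $(y-\psi,f)$ is a section of a vector bundle of rank $k+l$ over the product of a large ball with $\RR P^l$. The linear homotopy to the section $(y,v_1,\dots,v_l)$ has no zeros on the boundary. The latter section has exactly one zero, which is nondegenerate. So the relative Euler number modulo $2$ is $1$.
\end{proof}

\begin{lemma}\label{choice}
Let $\cB$ be a bounded open ball in a Euclidean space. Let $\mathcal Z\subset\mathcal P\times\cB\times\RR^M$ be a globally subanalytic set which projects onto $\mathcal P\times\cB$. There are a section $z(\pi,\xi)$ of this projection, sets $\Delta_\pi\subset\cB$ and a constant $c$ with the following properties. For each $\pi\in\mathcal P$ the map $z(\pi,\cdot)$ is continuous on $\cB\setminus\Delta_\pi$, and the $\delta$--neighbourhood of $\Delta_\pi$ in $\cB$ has volume at most $c\delta$ for all $\delta>0$.
\end{lemma}

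\begin{proof}
Globally subanalytic sets form an o-minimal structure, so there is a definable section. The points near which $z(\pi,\cdot)$ is not continuous form a definable family of sets of dimension less than $\dim\cB$ \cite[Chapters 3, 4, 6]{vdD98}. For bounded families of this kind the volume estimate holds with a uniform constant; see \cite[Chapter 5]{YC04} or \cite[Section 4.3.2]{Val25}.
\end{proof}

\section{The minimal number of atoms}\label{main}

\subsection{Gaussian quadrature on a curve}

\begin{theorem}[Connected case]\label{connected}
Let $K$ be an arc or an oval.
\begin{enumerate}
\item If $\mu$ is smooth, then with probability one $n_m(\mu_\phi)=\lceil N_m/2\rceil$ for all sufficiently large $m$.
\item If $\mu$ is in the Szeg\H o class, then the probability that $n_m(\mu_\phi)=\lceil N_m/2\rceil$ tends to $1$ as $m\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[General case]\label{general}
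Let $K$ have $r$ components, $a$ of which are arcs. Put $b=r$ if $a\leq1$, and $b=r+a-1$ otherwise. Consider the inequalities
\begin{equation}\label{bounds}
\Big\lceil\frac{N_m}2\Big\rceil\leq n_m(\mu_\phi)\leq\Big\lfloor\frac{N_m+b}{2}\Big\rfloor .
\end{equation}
\begin{enumerate}
\item If $\mu$ is smooth, then with probability one \eqref{bounds} holds for all sufficiently large $m$.
\item If $\mu$ is in the Szeg\H o class, then the probability of \eqref{bounds} tends to $1$ as $m\to\infty$.
\end{enumerate}
\end{theorem}

Theorem \ref{connected} is the case $r=1$ of Theorem \ref{general}. Together with \eqref{plane} it gives the following.

\begin{corollary}\label{cor}
Let $K$ be an arc or an oval of nonsingular points on an irreducible plane curve of degree $e$. For almost every smooth measure $\mu$ on $K$ and all large $k$,
$$n_{2k}(\mu)=ke-\Big\lfloor\frac{e(e-3)}{4}\Big\rfloor .$$
\end{corollary}

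\begin{remark}
\begin{enumerate}
\item \textbf{Comparison with previous bounds:} Corollary \ref{cor} applies to $y=q(x)$ with $e=\deg q$ and to $yx^\ell=1$ with $e=\ell+1$. For $e\geq4$ its value is below the bound $ke$ of \cite{Zal23}. That bound holds for all measures, whereas ours concerns typical ones.
\item \textbf{Position of the atoms:} The atoms we construct lie in $K$. The lower bound in \eqref{bounds} remains true if atoms are allowed anywhere on $C$.
\end{enumerate}
\end{remark}

\begin{remark}[Basic idea of the proof]
Write $\mu=W\lambda$ and let $q\in\cQ_m$ be close to $1/W$.
\begin{enumerate}
\item We look for a holomorphic $F$ on $S$ with $|F|\approx W$ on $\Gamma$, such that $\lambda F$ annihilates $V_m$. The atoms will be the points of $\Gamma$ where $qF=1$. Their number is the number of zeros of $qF$ in $S$.
\item The model problem $|F|=W$ always has a solution with few zeros (Proposition \ref{inner}).
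\item The model problem depends on $W$ only through $\Pi(\log W)\in\fg$, and on $m$ only through a point of a fixed bounded set. So its solutions are stable outside a set of small volume, uniformly in $m$. Stable solutions can be corrected to exact quadrature rules (Proposition \ref{exact}).
\item Measures in the Szeg\H o class are reduced to this situation by maximizing entropy (Proposition \ref{szego}).
\end{enumerate}
\end{remark}

\subsection{Inner functions with few zeros}
Put $\iota=1$ if $a=0$, and $\iota=0$ otherwise.

\begin{proposition}\label{inner}
For every $\alpha^*\in\ft$ and every linear map $\Lambda:\cJ\to\RR^j$ there is an inner function $R$ with twist $\alpha^*$ and $\Lambda[R]=0$, which has at most
$$d=g-o+j+2(r-1)+\iota$$
zeros in $S$, counted with multiplicity.
\end{proposition}

\begin{proof}
Attach a disc to each circle of $\Gamma$, analytically and compatibly with $\sigma$. We get a closed, possibly disconnected, Riemann surface $\hat X$ of Euler characteristic $2-2\hat g$, where $\hat g=g-o\geq-1$. Forms in $\hat\ft$ extend by zero to $\hat X$.

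Let $P_0\leq P$ be $\sigma$--invariant effective divisors supported at the centres of the discs over $K_0$, with $\deg P$ large. There is one such disc if $K_0$ is an arc, and there are two if it is an oval. So we can choose $P_0$ with
$$\hat g+j\leq\deg P_0\leq\hat g+j+\iota .$$
For $\alpha\in\hat\ft$, let $E_\alpha$ be the real vector space of twisted functions $v$ on $\hat X$ with twist $\alpha$ and $\dv v\geq-P$. These are the real sections of a line bundle of degree $\deg P$. By Riemann--Roch, $\dim E_\alpha=l+1$ with $l=\deg P-\hat g$. The spaces $E_\alpha$ form a vector bundle over $\hat\ft$. We trivialize it and let $v$ run over the unit sphere $S^l$.

Put $u_v=\log|v|$ on $\Gamma$ and $R_v=v/O_{u_v}$. Then $\log|R_v|=-\sum G_p$, summed over the zeros of $v$ in $S$. So $R_v$ is inner, with twist $\alpha-\alpha_{u_v}$, and $R_{-v}=-R_v$. Since $v$ is holomorphic near $\Gamma$ and nonzero on each component, $u_v\in L^1$ depends continuously on $(\alpha,v)$. The form $\alpha_{u_v}$ is unchanged when $v$ is multiplied by a nonzero real constant, or by a function of modulus $1$ with twist in the lattice of $\hat\ft$. By compactness, $\alpha_{u_v}$ is therefore bounded.

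Next we adjust the boundary periods. For $i=1,\dots,r-1$ choose a path $p_i(t)$, $0\leq t\leq1$, through $S$ from a boundary point over $K_0$ to one over $K_i$. Choose $b_i(t)=b_{p_i(t)}$ and its twist $\gamma_i(t)$ continuously, with $b_i(0)=1$ and $\gamma_i(0)=0$. The function $b_i(1)$ has constant modulus $1$. Extend to $t\in\RR$ by $b_i(t+1)=b_i(t)b_i(1)$. Each $b_i(t)$ has at most two zeros, and $\gamma_i(t)-t\gamma_i(1)$ is bounded.

The flux of $G_p$ through the part of $\Gamma$ over $K_n$ is, up to sign, $2\pi$ times the harmonic measure of that part at $p$. Hence $\gamma_i(1)$ has nonzero periods over $K_0$ and $K_i$, and zero periods over the other components. It follows that
$$(\alpha,t)\longmapsto y=\alpha+\sum_i t_i\gamma_i(1)$$
is an isomorphism $\hat\ft\times\RR^{r-1}\to\ft$.

Now let $R=R_v\prod_i b_i(t_i)$. Its twist is $y$ plus a bounded continuous term which is even in $v$. So the condition that the twist be $\alpha^*$ has the form $y=\psi(y,v)$ of Lemma \ref{borsuk}. The conditions $\Lambda[R]=0$ and $\dv v\geq-P_0$ are continuous and odd in $v$. Their number is $j+\deg P-\deg P_0\leq l$. By Lemma \ref{borsuk}, all the conditions can be met. Then $v$ has at most $\deg P_0$ zeros, so $R$ has at most $\deg P_0+2(r-1)\leq d$ zeros.
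\end{proof}

\subsection{From inner functions to representing measures}

\begin{proposition}\label{exact}
Fix a bounded open ball $\cB\subset\fg$. There are positive constants $\varepsilon_0,c_1,c_2$ and, for all large $m$, sets $\Delta_m\subset\cB$ with the following properties.
\begin{enumerate}
\item The $\delta$--neighbourhood of $\Delta_m$ in $\cB$ has volume at most $c_1\delta$.
\item Let $W\in L^\infty(K,\lambda)$, and let $q\in\cQ_m$ be positive on $K$, with $\|qW-1\|_\infty\leq\varepsilon$ and $0<\varepsilon\leq\varepsilon_0$. If the closed ball of radius $c_2\varepsilon$ about $\Pi(\log W)$ lies in $\cB\setminus\Delta_m$, then
$$n_m(W\lambda)\leq\frac{N_m+b}{2}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
All implied constants are independent of $m$, $q$ and $W$. Let $f_1,\dots,f_j$ be a basis of $V_m$ modulo $L(mH-\fc)$. By \eqref{sandwich} and Riemann--Roch,
\begin{equation}\label{j}
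j=N_m-(me-\deg\fc+1-g)\leq\deg\fc .
\end{equation}
By \eqref{Bm} we have $\dv(f_n\lambda B_m)\geq-\fc$. So the formula
$$\Lambda_m(J)=\Big(2\pi i\sum_{p\in\fc}\Res_p f_n\lambda B_mJ\Big)_{n=1}^j$$
defines a linear map $\cJ\to\RR^j$, which is real by symmetry. We rescale it to have norm at most $1$. For $\xi=(\xi_1,\xi_2)\in\cB$ consider the problem of finding an inner $R$ with at most $d$ zeros such that
\begin{equation}\label{model}
\text{the twist of $R$ is }-\alpha_m-\xi_1,\qquad \Lambda_m\big([R]\,e^{\xi_2}\big)=0 .
\end{equation}

\noindent\textbf{Claim 1.} There are sets $\Delta_m$ satisfying (1) and solutions $R_\xi$ of \eqref{model} such that $\xi\mapsto R_\xi|_\Gamma$ is continuous on $\cB\setminus\Delta_m$ in the supremum norm.

\smallskip
\noindent\textit{Proof of Claim 1.}
Fix a finite $\sigma$--invariant set $Y\subset S$ with more than $d$ points in each component. Encode an inner function with at most $d$ zeros by its twist, the number and the list of its zeros, its values on $Y$ and its jet along $\fc$. On each component it has the form
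$$c\,e^{i\int\alpha}\prod_n h_{p_n},$$
where $|c|=1$ and $h_p$ is a multivalued holomorphic function of modulus $e^{-G_p}$.

Locally in $p\in\overline S$ we can choose $h_p$ so that its multipliers, its values on $Y$ and its jet along $\fc$ are real analytic in $p$. Across $\Gamma$ this follows by reflection of the Green function. Single-valuedness of the product is an analytic condition on $\alpha$ and the $p_n$. Symmetry means that the zeros are $\sigma$--invariant and the values on $Y$ are symmetric. Since $\overline S$ is compact, the codes with twist in a given bounded ball form a globally subanalytic set.

Now treat $(\alpha_m,\Lambda_m)$ in \eqref{model} as a parameter $\pi$ ranging over a fixed product $\mathcal P$ of closed balls; $j$ takes only finitely many values. By Proposition \ref{inner} a solution exists for every $(\pi,\xi)$. Apply Lemma \ref{choice}. Where the code is continuous in $\xi$, the zeros move continuously inside the open surface $S$. The constant $c$ is also continuous there, because it is determined by a nonzero value on $Y$. So $R_\xi|_\Gamma$ is continuous. \hfill$\blacksquare$

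\medskip
We turn to (2). Approximate $qW$ in $L^1$ by a polynomial within $2\varepsilon$ of $1$, and then restore the moments of $W\lambda$ by adding a small element of $V_m$. In this way we may assume that $\rho=qW$ is real analytic, with $\|\rho-1\|_\infty\leq3\varepsilon$. The point $\Pi(\log W)$ moves by $O(\varepsilon)$.

For real $t$ near $1$ let $C_t$ be the circle with diameter $[-t/(2-t),1]$. Its points $\zeta\neq1$ are the solutions of
\begin{equation}\label{circle}
\re\frac{2\zeta}{1-\zeta}=-t .
\end{equation}
Since $C_1$ is the unit circle, we can write $C_t=\{t\,e^{T(t,\vartheta)+i\vartheta}\}$. Here $T$ is smooth, even and $2\pi$--periodic in $\vartheta$, and $|T|+|\partial_\vartheta T|=O(|t-1|)$.

\medskip
\noindent\textbf{Claim 2.} There are $\xi\in\cB$ and $\eta\in L^\infty(K,\lambda)$ such that $F=B_mR_\xi O_{\log W+\eta}$ has twist $0$ and satisfies
\begin{equation}\label{residues}
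\sum_{p\in S}\Res_pf\lambda F=0\qquad(f\in V_m),
\end{equation}
and such that $\Theta=qF$ has boundary values $\Theta(x)\in C_{\rho(x)}$ for almost all $x\in\Gamma$. Moreover, we can arrange that $B_mR_\xi=1$ at no more than $a$ of the $2a$ fixed points of $\sigma$ on $\Gamma$.

\smallskip
\noindent\textit{Proof of Claim 2.}
Let $\cB'\subset\cB\setminus\Delta_m$ be the ball in (2). At the fixed points of $\sigma$ on $\Gamma$ the function $B_mR_\xi$ equals $\pm1$, and the signs do not depend on $\xi\in\cB'$. The function $-R_\xi$ also solves \eqref{model}. So the last assertion can be arranged on all of $\cB'$.

For $\xi\in\cB'$ let $\vartheta_\xi=\arg(B_mR_\xi O_{\log W})$ on $\Gamma$, and consider the equation of Theodorsen type
$$\eta=T(\rho,\vartheta_\xi+\tilde\eta).$$
The right-hand side is $\sigma$--invariant, because $T$ is even. It is Lipschitz in $\eta\in L^2$ with constant $O(\varepsilon)$. If $\varepsilon_0$ is small, there is a unique solution $\eta_\xi$. It depends continuously on $\xi$ in $L^2$, and $\|\eta_\xi\|_\infty=O(\varepsilon)$.

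For $c_2$ large enough, the continuous map $\xi\mapsto\Pi(\log W+\eta_\xi)$ sends $\cB'$ into itself. Let $\xi$ be a fixed point, given by Brouwer's theorem, and put $\eta=\eta_\xi$. By \eqref{model}, $F$ has twist $0$ and \eqref{residues} holds for $f_1,\dots,f_j$. For $f\in L(mH-\fc)$ the differential $f\lambda F$ has no poles. Finally, $|\Theta|=\rho e^\eta$ and $\arg\Theta=\vartheta_\xi+\tilde\eta$ almost everywhere on $\Gamma$. \hfill$\blacksquare$

\medskip
Since $q\in\cQ_m$, the function $\Theta$ is holomorphic on $S$ and $\dv\Theta\geq\fc$. The divisor of $q$ lies in $S$ and has degree $0$. By \eqref{deglambda}, \eqref{Bm} and \eqref{j}, the number of zeros of $\Theta$ is at most
\begin{equation}\label{count}
me-\deg\fc-(2g-2+a)+d=N_m+r-1+\iota .
\end{equation}

\noindent\textbf{Claim 3.} The function $\Theta$ extends analytically across $\Gamma$ and omits the value $1$ in $S$. The points of $\Gamma$ where $\Theta=1$ are as many as the zeros of $\Theta$ in $S$, and $\arg\Theta$ has positive derivative along $\Gamma$ at each of them.

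\smallskip
\noindent\textit{Proof of Claim 3.}
Close to $\Gamma$ we have $|\Theta|=1+O(\varepsilon)$. Near a point of $\Gamma$ extend $\rho$ holomorphically, and put
$$\Theta_1=\frac{2\Theta+(\rho-1)(1-\Theta)}{2+(\rho-1)(1-\Theta)} .$$
This is a M\"obius transform of $\Theta$ close to the identity, and for real $\rho$ it maps $C_\rho$ onto the unit circle. So $\log|\Theta_1|$ is bounded and harmonic, with boundary values $0$ almost everywhere. By reflection, $\Theta_1$ extends across $\Gamma$, and hence so does $\Theta$.

All circles $C_t$ lie in $\{\re\zeta\leq1\}$, and $\Theta$ has a zero in each component of $S$. By the maximum principle, $\re\Theta<1$ in $S$. Let $\Theta(x)=1$ with $x\in\Gamma$. Take a coordinate $z$ centred at $x$ in which $S$ is the upper half-plane. Then $\re\Theta<1$ forces
\begin{equation}\label{local}
\Theta=1+ik_xz+O(z^2),\qquad k_x>0 .
\end{equation}
The circles $C_t$ meet the positive real axis only at $1$. So the number of such points $x$ is the total winding number of $\Theta|_\Gamma$ about $0$. \hfill$\blacksquare$

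\medskip
Now put
$$\Psi=\frac{2\lambda F}{1-\Theta}=\frac\lambda q\cdot\frac{2\Theta}{1-\Theta}.$$
The difference $\Psi-2\lambda F=2\lambda F\Theta/(1-\Theta)$ vanishes on $mH$. So by \eqref{residues}, the residues of $f\Psi$ in $S$ sum to zero for every $f\in V_m$. By \eqref{circle}, $\re\Psi=-W\lambda$ on $\Gamma$ away from the points where $\Theta=1$. By \eqref{local}, at each such point $x$ the differential $\Psi$ has a simple pole with
$$w_x:=-\pi i\Res_x\Psi=\frac{2\pi}{k_xq(x)}\,\frac{\lambda}{dz}(x)>0 .$$
Integrate $f\Psi$ over $\Gamma$, indented at these poles, and take real parts. This gives
$$\int fW\,d\lambda=\sum_{\Theta(x)=1}w_xf(x)\qquad(f\in V_m).$$

It remains to count the images of the points $x$ in $K$. The set of these points is $\sigma$--invariant. At a fixed point of $\sigma$ on $\Gamma$ the outer factor of $\Theta$ is positive, so by Claim 2 at most $a$ fixed points belong to the set. By \eqref{count} and Claim 3, the number of atoms in $K$ is at most $(N_m+r-1+\iota+a)/2=(N_m+b)/2$.
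\end{proof}

\subsection{Measures in the Szeg\H o class}

\begin{proposition}\label{szego}
Let $\mu$ be in the Szeg\H o class, and write $\mu_\phi=W\lambda+\mu_s$ with $\mu_s$ singular. There are numbers $\delta_m\to0$, independent of $\phi$, such that for large $m$ the following holds. There are $q\in\cQ_m$, positive on $K$, and $W_m\in L^\infty(K,\lambda)$ such that $W_m\lambda$ and $\mu_\phi$ agree on $L(mH)$, and
$$\|qW_m-1\|_\infty+\|\log W_m-\log W\|_{L^1(\lambda)}\leq\delta_m .$$
\end{proposition}

\begin{proof}
For continuous $q\geq0$ put
$$\cE(q)=\int(qW-1-\log qW)\,d\lambda+\int q\,d\mu_s=\int q\,d\mu_\phi-\int\log q\,d\lambda+\text{const}.$$
Let $q=q_m$ minimize $\cE$ over the nonnegative elements of $\cQ_m$. A zero of $q$ on $K$ would have order at least two on $\Gamma$. The derivative of $\cE$ in the direction $q_0$ would then be $-\infty$. So $q>0$, and the Euler equation says that
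$$\tau=\mu_\phi-\lambda/q\quad\text{annihilates }\cQ_m .$$

The infimum of $\cE$ over all positive continuous functions is $0$. To see this, truncate $1/W$, make it small on the singular set, and apply Lusin's theorem. By \eqref{q0} and the Weierstrass theorem, $\cE(q_m)$ decreases to $0$. The convergence is uniform in $\phi$ by Dini's theorem. Consequently, uniformly in $\phi$,
\begin{equation}\label{entropy}
\varepsilon:=\|q\tau\|\to0,\qquad\|\log qW\|_{L^1}\to0,
\end{equation}
where $\|q\tau\|$ is the total variation. Put $D=\dv q+mH-\fd\geq0$ and $\omega=e^{-G_D}$.

\medskip
\noindent\textbf{Claim.} $\omega\to0$ uniformly on compact subsets of $S$.

\smallskip
\noindent\textit{Proof of Claim.}
Let $m'=\lfloor m/2\rfloor$ and $h=q_{m'}/q$. The Euler equations for $m$ and $m'$ give $\int h\,d\lambda=\int q_{m'}\,d\mu_\phi=\int d\lambda$. Hence
$$\|h-1\|_{L^1}=2\|(1-h)_+\|_{L^1}\leq2\|\log h\|_{L^1}\to0$$
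by \eqref{entropy}. We have $\dv h\geq(m-m')H-D$. So $|h-1|\omega$ and $|h|\omega e^{(m-m')G_H}$ are subharmonic, with boundary values $|h-1|$ and $h$. Therefore $\omega\leq|h-1|\omega+|h|\omega\to0$ on compact sets. \hfill$\blacksquare$

\medskip
Lemma \ref{cauchy} gives $\Psi$ with $\dv\Psi\geq mH-\fd$ and $\re\Psi=\tau$ on $\Gamma$. The function $Z=q\Psi/\lambda$ satisfies $\dv Z\geq D-\dv\lambda$. Its real part has a boundary measure of norm $O(\varepsilon)$.

Fix a collar of $\Gamma$ free of zeros of $\lambda$. Let $M$ be the maximum of $|Z|$ on a fixed closed band along the inner edge of the collar. We use Kolmogorov's theorem \cite[Chapter 4]{Dur70}: a holomorphic function on the disc whose real part is the Poisson integral of a measure lies in $H^{1/2}$, with a bound in terms of that measure and of the value at the centre. Applied on the universal covers of the annuli of the collar, it shows that $Z$ is in $H^{1/2}$ there, with
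$$\int_\Gamma|Z|^{1/2}d\lambda=O\big((\varepsilon+M)^{1/2}\big).$$
The function $(|Z|e^{-G_{\dv\lambda}}/\omega)^{1/2}$ is subharmonic on $S$ with boundary values $|Z|^{1/2}$. Hence $|Z|=O((\varepsilon+M)\omega)$ on compact sets avoiding $\fd$ or contained in the collar. On the band this and the Claim give $M\leq\varepsilon$ for large $m$. Thus $|Z|=O(\varepsilon\omega)$ on fixed small circles around the points of $\fd$.

Let $f\in L(mH)$. Since $\dv(f/q)\geq-D-\fd$, the function $|f/q|\omega e^{-G_\fd}$ is subharmonic. So $|f/q|\omega=O(\|f/q\|_{L^1})$ on the same circles. The poles of $f\Psi=(f/q)Z\lambda$ lie in $\fd$, and Lemma \ref{cauchy} gives
$$\Big|\int f\,d\tau\Big|=O\big(\varepsilon\|f/q\|_{L^1(\lambda)}\big).$$
By the Hahn--Banach theorem, $\tau$ agrees on $L(mH)$ with $\rho'\lambda/q$ for some $\rho'$ with $\|\rho'\|_\infty=O(\varepsilon)$. By \eqref{entropy}, $W_m=(1+\rho')/q$ has the required properties.
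\end{proof}

\subsection{Proof of Theorem \ref{general}}

\emph{Lower bound.} Choose monomials forming a basis of $V_m$, and condition on the coefficients $\theta_\gamma$ of all other monomials. As a function of the remaining coefficients, the moment vector of $\mu_\phi$ is, up to scaling, the gradient of $\int e^\phi d\mu$. The Hessian of this function is positive definite, because $\mu$ has infinite support. So the moment vector has an absolutely continuous law in $\RR^{N_m}$. The moment vectors of measures with at most $n$ atoms on $C$ form a semialgebraic set of dimension at most $2n$. Hence $2n_m(\mu_\phi)\geq N_m$ for all $m$, with probability one.

\emph{Upper bound.} Let $W$ be the density of the absolutely continuous part of $\mu_\phi$ with respect to $\lambda$. The random vector $\xi_\phi=\Pi(\log W)$ is a constant plus $\Pi\phi$. Polynomials are dense in $L^1$, so the images under $\Pi$ of finitely many monomials form a basis of $\fg$. Conditioning on the other coefficients shows that $\xi_\phi$ has a bounded density on $\fg$, with compact support. Let $\cB$ be an open ball containing this support.

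Suppose we have $q$ and $W_m$ as in Proposition \ref{szego}, with a bound $\delta_m\to0$. Then $\Pi(\log W_m)$ is within $O(\delta_m)$ of $\xi_\phi$. By Proposition \ref{exact}, for large $m$ the upper bound in \eqref{bounds} can fail only if $\xi_\phi$ is within $O(\delta_m)$ of $\Delta_m$. This event has probability $O(\delta_m)$, which proves (2).

If $\mu$ is smooth, the functions $1/(q_0W)$ extend to a bounded family in $C^2$ of a cube containing $K$. By Jackson's theorem they are approximated by polynomials of degree $m-m_1$ with error $O(m^{-2})$. By \eqref{q0} we may thus take $W_m=W$ and $\delta_m=O(m^{-2})$. The Borel--Cantelli lemma proves (1). \qed

\section{Curves with the maximal number of ovals}\label{sharp}

By Harnack's inequality, a smooth real curve of genus $g$ has at most $g+1$ ovals. When equality holds, the upper bound of Theorem \ref{general} cannot be lowered.

\begin{theorem}\label{Mcurve}
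Let $C$ be compact with smooth projective closure and $r=g+1$ ovals, and let $K=C$. There is a nonempty set of smooth measures, open with respect to uniform convergence of densities, such that each $\mu$ in it satisfies
$$n_m(\mu)\geq\frac{N_m+r}2=\frac{me}2+1$$
for a set of degrees $m$ of positive lower density.
\end{theorem}

\begin{proof}
Here $V_m=L(mH)$ for large $m$, and $S$ has two components. We work on one of them, $S_+$, and restrict all divisors to it. So $\deg H=e/2$ and $\deg\dv\lambda=g-1$. Let $\omega_i$ be the harmonic measure of $K_i$, extended additively to divisors. Put $\ell_i(u)=\frac1{2\pi}\int_\Gamma u*d\omega_i$, integrating over the boundary of $S_+$. Then $\sum\omega_i=1$ and $\sum\ell_i=0$.

Let $h$ be meromorphic on $S_+$, and $C^1$ and nonzero up to the boundary. By Green's formula its winding number along $K_i$ is
\begin{equation}\label{winding}
\omega_i(\dv h)+\ell_i(\log|h|).
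\end{equation}

Let $\mu=W\lambda$ be smooth, and choose $q\in\cQ_m$ with $\rho=qW\to1$ uniformly. Let $\nu$ be a finitely atomic $K$--rm with $n_i$ atoms on $K_i$. Lemma \ref{cauchy}, applied to $\nu-\mu$, gives $\Psi$ with $\dv\Psi\geq mH$. The function $Z=q\Psi/\lambda$ is holomorphic on $S_+$. It is $C^1$ up to the boundary, apart from simple poles at the atoms. Away from the atoms $\re Z=-\rho$ on the boundary, and $\re Z\geq-\max\rho>-2$ inside.

Thus $\Theta=Z/(Z+2)$ is holomorphic, with boundary values on the circles $C_\rho$. It equals $1$ exactly at the atoms, where it crosses the real axis in the positive direction. So its winding number along $K_i$ is $n_i$, while that of $q$ is $0$. We have $\log|\Theta|=o(1)$ on the boundary and $\dv\Theta\geq\dv q+mH-\dv\lambda$. Applying \eqref{winding} to $\Theta$ and to $q$ gives
$$n_i\geq y_i-o(1),\qquad y_i:=m\,\omega_i(H)+\kappa_i,\qquad\kappa_i:=\ell_i(\log W)-\omega_i(\dv\lambda).$$
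Note that $\sum\kappa_i=1-g$ and $\sum y_i=me/2+1-g$.

The matrix $(\int_{K_n}*d\omega_i)$ has rank $r-1$. So multiplying $W$ by locally constant factors changes $(\kappa_i)$ by an arbitrary vector with sum zero. Hence, for a nonempty open set of densities, each $\kappa_i$ is at distance less than $1/(4r)$ from $1/r+\ZZ$.

The degrees $m$ for which every $m\,\omega_i(H)$ is at distance less than $1/(4r)$ from $\ZZ$ have positive lower density, by recurrence of rotations of a torus. For such $m$ we have $y_i=k_i+1/r+t_i$ with $k_i\in\ZZ$ and $|t_i|<1/(2r)$. The sum of the $t_i$ is an integer, so it is $0$. For large $m$ it follows that $n_i\geq k_i+1$, and
$$\sum_in_i\geq\sum_iy_i-1+r=\frac{me}2+1 .\qedhere$$
\end{proof}

\begin{remark}
Our results do not decide, for one prescribed measure such as arc length, in which degrees the Gaussian count is attained. They also leave open the case in which $K$ passes through singular points, and the best value of $b$ when $K$ contains several arcs. It would be interesting to know whether $b=r$ always suffices.
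\end{remark}

\end{document}
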